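\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\newcommand{\nat}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Frac}{\mathsf{Frac}}
\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{qu}[equation]{Question}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\title[Pythagoras numbers of principal ideal domains]{Prescribing the Pythagoras numbers\\ of a principal ideal domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

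\begin{document}

\begin{abstract}
A principal ideal domain in which $2$ is invertible can have infinite Pythagoras number even though its field of fractions has Pythagoras number $2$.
All pairs of values that these two invariants can take are determined.
It is further shown that the Pythagoras numbers for the exponents $2,4,6,\dots$ are independent of each other: every sequence with entries in $\{4,5,\dots,\infty\}$ is realised by a euclidean domain containing $\qq$.

\medskip\noindent
{\sc Classification (MSC 2020):} 11E25, 11P05, 13F07, 13F10
\end{abstract}

\maketitle

\section{Introduction}

In 1982, M.D.~Choi, Z.D.~Dai, T.Y.~Lam and B.~Reznick \cite[Theorem~4.1]{CDLR82} showed that there is no bound on the number of terms needed to write a sum of squares in the polynomial ring $\rr[X,Y]$.
In the field $\rr(X,Y)$, on the other hand, the optimal bound is $4$, by \cite{CEP71}.
Thus denominators can make an unlimited difference for a regular ring of dimension two.
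This article is concerned with the corresponding problem in dimension one.

Let $A$ be a commutative ring and $d$ a positive integer.
If $f\in A$ is a sum of $2d$-th powers in $A$, then the least number of terms in such a sum is called the \emph{$2d$-length of $f$ in $A$}.
The supremum of these lengths is denoted by $p_{2d}(A)$ and called the \emph{$2d$-th Pythagoras number of $A$}.
For $d=1$ we speak of the \emph{length} and of the \emph{Pythagoras number}, and we write $p(A)=p_2(A)$.
If $A$ is a domain with field of fractions $F$, then clearing denominators shows that $p_{2d}(F)\leq p_{2d}(A)$.

A theorem of J.W.S.~Cassels \cite{Cas64} implies that $p(K[X])=p(K(X))$ for every field $K$ of characteristic different from $2$.
One may hope that a weak form of this holds for other principal ideal domains.
The following question goes back to \cite{CDLR82}.

\begin{qu}\label{Q1}
Let $A$ be a principal ideal domain with $2\in A^\times$ and let $F$ be its field of fractions.
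Does $p(F)<\infty$ imply that $p(A)<\infty$?
\end{qu}

The answer is positive when $-1$ is a sum of squares in $F$.
Indeed, the length of $-1$ in $A$ then exceeds its length in $F$ by at most $1$, and J.K.~Arason and R.~Baeza \cite{AB11} showed that this difference does occur.
Coordinate rings of smooth real affine curves are Dedekind domains of finite Pythagoras number, by \cite[Theorem~2.7]{CDLR82}, and Y.~Ouyang, Q.~Song and C.~Zhang \cite{OSZ25} proved that these numbers are unbounded.
Rings of algebraic integers with infinite Pythagoras number are given in \cite{DGMY25}, but in these rings $2$ is not invertible.

We answer Question~\ref{Q1} in the negative.
A first counterexample is obtained very simply, by localising $\rr[X,Y]$; see Example~\ref{E:plane}.
More work is needed to determine the exact relation between the two invariants.

\begin{thm*}[Theorem~\ref{T:pairs}]
Let $n,m\in\{1,2,\dots,\infty\}$.
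There exists a principal ideal domain $A$ with field of fractions $F$ such that $p(F)=n$ and $p(A)=m$ if and only if $n=m=1$ or $2\leq n\leq m$.
In this case $A$ can be chosen to be a euclidean domain containing $\qq$.
\end{thm*}

This extends the theorem of D.~Hoffmann \cite{Hof99} that every positive integer is the Pythagoras number of a field.

We now come to higher exponents.
For a real field $F$, E.~Becker \cite{Bec82} proved that the numbers $p_{2d}(F)$ are either all finite or all infinite.
T.~Kowalczyk and J.~Vill \cite[Conjecture~5.2]{KV26} conjectured the same for commutative rings.
Recently, Kowalczyk \cite{Kow26} disproved this by showing that $p_{2d}(\rr[X])=\infty$ for all $d\geq 2$, whereas $p(\rr[X])=2$.
For rings that are neither noetherian nor reduced, the opposite behaviour is easy to produce: the quotient of $\rr[X_1,X_2,\dots]$ by all cubic monomials has $p=\infty$ and $p_{2d}=1$ for $d\geq 2$.
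These examples leave open whether a part of Becker's theorem survives for domains, for noetherian rings, or among the exponents greater than $2$.

\begin{qu}\label{Q2}
Which relations hold between the numbers $p_2(A),p_4(A),p_6(A),\dots$ of a domain $A$?
Which ones hold if $A$ is a principal ideal domain?
\end{qu}

It turns out that, apart from possible restrictions on the smallest values, there are none.

\begin{thm*}[Theorem~\ref{T:local} and Corollary~\ref{C:sequences}]
Let $(m_d)_{d\geq 1}$ be a sequence in $\{2,3,\dots,\infty\}$.
Then there exists a local domain $A\supseteq\qq$ such that $p_{2d}(A)=m_d$ for all $d\geq 1$.
If $m_1\geq 3$ and $m_d\geq 4$ for all $d\geq 2$, then there also exists a euclidean domain $A\supseteq \qq$ with this property.
\end{thm*}

For instance, there is a euclidean domain in which every sum of fourth powers is a sum of four fourth powers, while $p_{2d}$ is infinite for every $d\neq 2$.

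Our rings are obtained by adjoining generic solutions of equations infinitely often, a method due to A.~Merkurjev which was applied to Pythagoras numbers of fields in \cite{Hof99}.
In the next two sections we arrange this process so that unique factorisation is kept and the result becomes euclidean after a localisation that does not affect lengths.
A different procedure for enlarging a unique factorisation domain to a principal ideal domain, with control on the units, was given by K.A.~Kearnes \cite{Kea}.
The remaining sections provide lower bounds on lengths.
For sums of squares in the field of fractions we use a theorem of N.~Karpenko and A.~Merkurjev \cite{KM03}.
The independence of different exponents rests on Proposition~\ref{P:key}.
Its proof starts from the familiar observation, used for example in \cite{AH20}, that a form with a short expression has a large singular locus, and combines it with Lagrange multipliers and a degeneration.
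\smallskip

We use the following conventions.
Rings are commutative, and we write $\Frac(B)$ for the field of fractions of a domain $B$.
A unique factorisation domain is called \emph{factorial}.
A field is \emph{real} if it admits an ordering.
We will repeatedly apply the following standard consequence of the Baer-Krull Theorem (see \cite[Chapter~10]{BCR98}), to which we refer as \emph{lifting an ordering}:
if $\mc O$ is a regular local ring whose residue field is ordered, then $\Frac(\mc O)$ has an ordering such that every nonnegative element of $\mc O$ has a nonnegative residue.

\section{Real primes}

Let $B$ be a domain.
For a prime element $\pi\in B$ we set $\kappa(\pi)=\Frac(B/\pi B)$.
We call $\pi$ \emph{real} if the field $\kappa(\pi)$ is real.
Equivalently, whenever $\pi$ divides $b_1^2+\dots+b_s^2$ with $b_1,\dots,b_s\in B$, it divides each of $b_1,\dots,b_s$.

\begin{lem}\label{L:invert}
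Let $S\subseteq B$ be a multiplicative set generated by real primes.
Then $p_{2d}(S^{-1}B)=p_{2d}(B)$ for every $d\geq 1$.
\end{lem}

\begin{proof}
Clearing denominators yields that $p_{2d}(S^{-1}B)\leq p_{2d}(B)$.
Consider $f\in B$ having $2d$-length $s$ in $S^{-1}B$.
Then $(\pi_1\cdots\pi_r)^{2d}f=b_1^{2d}+\dots+b_s^{2d}$ for certain real primes $\pi_1,\dots,\pi_r$ and $b_1,\dots,b_s\in B$.
If $r\geq 1$, then $\pi_r$ divides $b_1,\dots,b_s$, and we may cancel $\pi_r^{2d}$.
By induction on $r$, it follows that $f$ has $2d$-length $s$ in $B$.
This gives the other inequality.
\end{proof}

\begin{ex}\label{E:plane}
Let $A$ be the ring obtained from $\rr[X,Y]$ by inverting all polynomials of degree $1$.
The residue field of a maximal ideal of $\rr[X,Y]$ has dimension at most $2$ over $\rr$, so $1,X,Y$ become linearly dependent in it.
Hence every maximal ideal contains a polynomial of degree $1$.
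It follows that $A$ is a factorial domain of dimension $1$, and thus a principal ideal domain.
Polynomials of degree $1$ are real primes.
By Lemma~\ref{L:invert} and \cite[Theorem~4.1]{CDLR82}, we obtain that
$$p(A)=p(\rr[X,Y])=\infty\,,\qquad\mbox{while}\qquad p(\Frac(A))=p(\rr(X,Y))=4\,.$$
\end{ex}

\begin{prop}\label{P:euclid}
Assume that $B$ is factorial and that, for any coprime $a,b\in B\setminus\{0\}$, there exists $t\in B$ such that $a+tb$ is a real prime.
Let $A$ be obtained from $B$ by inverting all real primes.
Then $A$ is a euclidean domain.
\end{prop}

\begin{proof}
The ring $A$ is factorial.
For $x\in A\setminus\{0\}$, let $\delta(x)$ be the number of prime factors of $x$ in $A$, counted with multiplicity.
Consider $x,y\in A\setminus\{0\}$ such that $y$ does not divide $x$.
We have to find $t\in A$ with $x+ty\neq 0$ and $\delta(x+ty)<\delta(y)$.
After multiplying $x$ and $y$ by a common unit, we may assume that $x=ca$ and $y=cb$ with $a,b,c\in B$ and $a,b$ coprime in $B$.
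Then $b\notin A^\times$.
We choose $t\in B$ such that $a+tb$ is a real prime.
Then $a+tb\in A^\times$, whereby $\delta(x+ty)=\delta(c)<\delta(y)$.
\end{proof}

\section{Admissible extensions}

Let $k$ be a countable real field.
By a \emph{model} we mean a finitely generated $k$-algebra which is factorial and has a real field of fractions.
An extension of models $B\subseteq B'$ is called \emph{admissible} if the following hold:
\begin{itemize}
\item every prime of $B$ is a prime of $B'$;
\item every real prime of $B$ is a real prime of $B'$;
\item every ordering of $\Frac(B)$ extends to $\Frac(B')$.
\end{itemize}
Composites of admissible extensions are admissible.
The extension $B\subseteq B[t]$, where $t$ is a variable, is admissible.

\begin{prop}\label{P:chain}
Let $B_0\subseteq B_1\subseteq\dots$ be a sequence of admissible extensions such that $B_{i+1}$ is a polynomial ring in one variable over $B_i$ for infinitely many $i$.
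Set $B=\bigcup_i B_i$.
Then there exists a euclidean domain $A$ with $B\subseteq A\subseteq\Frac(B)$ such that $p_{2d}(A)=p_{2d}(B)$ for all $d\geq 1$.
\end{prop}

\begin{proof}
Any divisibility relation in $B$ holds already in some $B_j$.
Hence a prime of $B_i$ is a prime of $B$, and a real prime of $B_i$ is a real prime of $B$.
In particular, $B$ is factorial.
Let $a,b\in B\setminus\{0\}$ be coprime.
We choose $i$ with $a,b\in B_i$ and $B_{i+1}=B_i[t]$ for a variable $t$.
Then $a$ and $b$ are coprime in $B_i$, so $a+tb$ is a prime of $B_{i+1}$.
It is real, because $\kappa(a+tb)\simeq\Frac(B_i)$.
Now the statement follows by Proposition~\ref{P:euclid} and Lemma~\ref{L:invert}.
\end{proof}

For the rest of this section, let $B$ be a model and $F=\Frac(B)$.
We write $Y$ for a finite tuple of variables.

\begin{lem}\label{L:criterion}
Let $P\in B[Y]$ be a polynomial whose coefficients generate the unit ideal of $B$.
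Assume that $F[Y]/(P)$ is factorial and that the following hold for $K=F$ as well as for $K=\kappa(\pi)$, where $\pi$ is any prime of $B$:
\begin{enumerate}[$(i)$]
\item The image of $P$ in $K[Y]$ is irreducible.
\item It has a nonsingular zero over every real closure of $K$.
\end{enumerate}
Then $B'=B[Y]/(P)$ is a model and $B\subseteq B'$ is admissible.
\end{lem}

\begin{proof}
The condition on the coefficients implies that $B'$ is flat over $B$; see \cite[Corollary to Theorem~22.6]{Mat86}.
Hence $B'$ embeds into $F[Y]/(P)$, and $B'/\pi B'$ embeds into $\kappa(\pi)[Y]/(P)$ for every prime $\pi$ of $B$.
By $(i)$, it follows that $B'$ is a domain in which the primes of $B$ stay prime.
Inverting these primes in $B'$ gives the factorial domain $F[Y]/(P)$.
As $B'$ is noetherian, it is factorial by Nagata's criterion \cite[Theorem~20.2]{Mat86}.

Finally, let $K$ be one of the fields in the statement.
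Given an ordering of $K$, we lift the ordering of the real closure at a nonsingular zero of $P$, and thus extend the given ordering to $\Frac(K[Y]/(P))$.
This shows that all orderings of $F$ extend to $\Frac(B')$ and that real primes stay real.
\end{proof}

\begin{lem}\label{L:factorial}
Let $g\in F^\times$ be a sum of squares, let $d\geq 1$, and set
$$Q=Y_1^{2d}+\dots+Y_r^{2d}-gY_0^{2d}\,.$$
Assume that $r\geq 4$, or that $(r,d)=(3,1)$, or that $(r,d)=(2,1)$ and $g$ is not a sum of two squares in $F$.
Then $F[Y_0,\dots,Y_r]/(Q)$ and $F[Y_0,\dots,Y_r]/(Q,Y_0-1)$ are factorial.
\end{lem}

\begin{proof}
Let $X\subseteq\mathbb P^r_F$ be the smooth hypersurface defined by $Q$.
Both rings are normal noetherian domains, and their divisor class groups are quotients of $\Pic(X)/\zz\,\mc O(1)$; see \cite[II, Proposition~6.5 and Exercise~6.3]{Har77}.
So it suffices to show that $\mc O(1)$ generates $\Pic(X)$.
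Recall that $\Pic(X)$ embeds into the group of Galois invariants of $\Pic(X_{\bar F})$, where $\bar F$ is an algebraic closure of $F$.

If $r\geq 4$, then $\mc O(1)$ generates $\Pic(X_{\bar F})$, by the Grothendieck-Lefschetz Theorem \cite[IV, Corollary~3.2]{Har70}.
If $(r,d)=(3,1)$, then $X$ is a quadric surface of discriminant $-g$.
This is not a square, because $F$ is real.
Hence the Galois group exchanges the two rulings, and the invariants are generated by $\mc O(1)$.
In the last case, $X$ is a conic without rational point.
Then all its divisors have even degree, and $\mc O(1)$ has degree $2$.
\end{proof}

The next two statements allow us to shorten sums in $B$ and in $F$, respectively.

\begin{prop}\label{P:ring-step}
Let $d\geq 1$ and $m\geq 4$, or let $d=1$ and $m=3$.
Let $g\in B\setminus\{0\}$ be a sum of $2d$-th powers in $B$ which is not divisible by any real prime.
Then
$$B\subseteq B[Y_1,\dots,Y_m]/(Y_1^{2d}+\dots+Y_m^{2d}-g)$$
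is an admissible extension.
\end{prop}

\begin{proof}
We check the hypotheses of Lemma~\ref{L:criterion}.
The factoriality over $F$ is given by Lemma~\ref{L:factorial}.
The form $Y_1^{2d}+\dots+Y_m^{2d}$ is irreducible over every field of characteristic $0$, as $m\geq 3$.
This yields $(i)$.
If $K$ is real, then the image of $g$ in $K$ is a nonzero sum of squares, so $(g^{1/2d},0,\dots,0)$ is a nonsingular zero over any real closure of $K$.
If $K$ is not real, then $(ii)$ is void.
\end{proof}

Note that, by dividing the terms by their greatest common divisor, any nonzero sum of $2d$-th powers in $B$ can be written as $c^{2d}g$ with $c\in B$ and $g$ as in Proposition~\ref{P:ring-step}.

\begin{prop}\label{P:field-step}
Let $n\geq 2$ and let $g\in F$ be a sum of squares of length greater than $n$ in $F$.
Then there exist admissible extensions $B\subseteq C\subseteq B'$ with the following properties:
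\begin{enumerate}[$(a)$]
\item If $n\geq 3$, then $C=B$. If $n=2$, then $C=B[t,\rho^{-1}]$ for a variable $t$ and a real prime $\rho$ of $B[t]$.
\item $B'=C[Y]/(q)$ for a quadratic form $q\in C[Y]$.
\item $\Frac(B')$ is purely transcendental over the function field of the projective quadric $Y_1^2+\dots+Y_n^2=gY_0^2$ over $F$.
\end{enumerate}
In particular, $g$ is a sum of $n$ squares in $\Frac(B')$.
\end{prop}

\begin{proof}
Multiplying by a square, we may assume that $g$ is a squarefree element of $B$.
For a real prime $\pi$, the $\pi$-adic value of a sum of squares is the minimum of the values of its terms.
Therefore $\pi$ does not divide $g$, and the residue of $g$ is a nonzero sum of squares in $\kappa(\pi)$.
If $n\geq 3$, then we take $q=Y_1^2+\dots+Y_n^2-gY_0^2$ and conclude by Lemmas~\ref{L:criterion} and~\ref{L:factorial}, as in the previous proof.

Assume now that $n=2$.
We write $g=g_1g_2$, where $g_1$ is the product of those prime factors $\pi$ of $g$ for which $-1$ is a square in $\kappa(\pi)$.
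By the Chinese Remainder Theorem for the semilocalisation of $B$ at these primes, there exist $a,b,c\in B$ such that $a^2+b^2=cg_1$ and $b$ is coprime to $g_1$.
The element $\rho=g_1+tg_2$ is a real prime of $B[t]$, and we set $C=B[t,\rho^{-1}]$.
A prime $\pi$ of $B$ stays prime in $C$, with residue field $\kappa(\pi)(t)$.
Hence $B\subseteq C$ is admissible, and everything said so far about $g,g_1,g_2$ remains true in $C$.
We consider the quadratic form
\begin{align*}
q&=g_1^{-1}\big((g_1U+aW)^2+(g_1V+bW)^2-gY_0^2\big)\\
&=g_1(U^2+V^2)+2W(aU+bV)+cW^2-g_2Y_0^2
\end{align*}
in $C[U,V,W,Y_0]$.
Its coefficients generate the unit ideal, as $\rho\in C^\times$.

Let $\pi$ be a prime of $C$.
If $\pi$ divides $g_1$, then $\pi$ is not real, and $q$ has rank $3$ over $\kappa(\pi)$, because $\pi$ does not divide $bg_2$.
Over $\Frac(C)$, and over $\kappa(\pi)$ for every other prime $\pi$, an invertible linear substitution turns $g_1q$ into $Y_1^2+Y_2^2-gY_0^2$.
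This form has rank $3$ unless $\pi$ divides $g_2$, in which case it is irreducible because $-1$ is not a square in $\kappa(\pi)$.
Over each of these fields which is real, it has rank $3$ and is indefinite at every ordering.
Finally, $g$ is not a sum of two squares in $\Frac(C)=F(t)$.
So Lemma~\ref{L:factorial} shows that $F(t)[U,V,W,Y_0]/(q)$ is a polynomial ring over a factorial domain.
Hence Lemma~\ref{L:criterion} applies to $C$ and $q$, and $(c)$ follows from the substitution.
\end{proof}

\section{A ring and its field of fractions}

In this section, let $k$ be the field of real algebraic numbers.
For a model $B$ and a sum of squares $f$ in $B$, we denote by $L_B(f)$ the set of all $h\in B$ for which there exists $N\in\nat$ such that
$$h^2\leq Nf\quad\mbox{ with respect to every ordering of }\Frac(B)\,.$$
This is a $k$-vector space.
If $f=h_1^2+\dots+h_s^2$ in $B$, then $h_1,\dots,h_s\in L_B(f)$.
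Hence, if $B\subseteq B'$ and $L_{B'}(f)=L_B(f)$, then $f$ has the same length in $B$ and in $B'$.
Note that $B\cap L_{B'}(f)=L_B(f)$ whenever all orderings of $\Frac(B)$ extend to $\Frac(B')$.

\begin{lem}\label{L:graded}
Let $B$ be a model and $f$ a sum of squares in $B$.
Let $B'$ be either $B[t]$ or the extension given by Proposition~\ref{P:field-step}.
Then $L_{B'}(f)=L_B(f)$.
\end{lem}

\begin{proof}
These extensions are composed of steps of the following two kinds, and it suffices to show in either case that $L_{B'}(f)\subseteq B$.

Suppose that $B'$ is a graded domain which is generated in degree $1$ and has $B$ as its part of degree $0$.
Then $\Frac(B')=E(s)$, where $E$ is the field of homogeneous fractions of degree $0$ and $s$ is a nonzero element of degree $1$, which is transcendental over $E$.
The field $E$ is real, so $E(s)$ has an ordering for which $s$ exceeds all elements of $E$.
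Any $h\in B'\setminus B$ is a nonconstant polynomial in $s$ over $E$, whereby $h^2>Nf$ for all $N\in\nat$.

Suppose that $B'=B[\rho^{-1}]$ for a real prime $\rho$.
Consider $h=b\rho^{-r}$ with $r\geq 1$ and $b\in B\setminus\rho B$.
We lift an ordering of $\kappa(\rho)$.
For any $N\in\nat$, the element $Nf\rho^{2r}-b^2$ has a negative residue, so it is negative.
Thus $h\notin L_{B'}(f)$.
\end{proof}

\begin{lem}\label{L:sphere}
Let $m\geq 3$, let $B$ be a model and let $f$ be a sum of squares in $B$ with $\dim_k L_B(f)\leq m$.
Let $g$ be a sum of squares of length greater than $m$ in $B$ which is not divisible by any real prime.
Then $L_{B'}(f)=L_B(f)$ for
$$B'=B[Y_1,\dots,Y_m]/(Y_1^2+\dots+Y_m^2-g)\,.$$
\end{lem}

\begin{proof}
We write $g=a_1^2+\dots+a_s^2$ in $B$ with $s$ minimal.
Then $a_1,\dots,a_s$ are linearly independent over $k$, as otherwise an orthogonal transformation over $k$ would make one of them vanish.

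Consider $h\in L_{B'}(f)$, say with $h^2\leq Nf$ at all orderings.
We write $h=\sum_{\alpha\in I}c_\alpha Y^\alpha$ with $c_\alpha\in B$, where $I$ is a finite set of multi-indices $\alpha$ with $\alpha_m\leq 1$.
The $k$-points of the unit sphere are Zariski dense in it, so the monomials $Y^\alpha$ with $\alpha\in I$ are linearly independent as functions on these points.
Hence there exist finitely many points $u_j\in k^m$ on the unit sphere and elements $\lambda_{\alpha j}\in k$ such that, for $\alpha,\beta\in I$, the sum $\sum_j\lambda_{\alpha j}u_j^\beta$ equals $1$ if $\alpha=\beta$ and $0$ otherwise.

Let $R$ be any real closure of $\Frac(B)$.
Then $\sqrt g\,u_j$ is a nonsingular $R$-point of the hypersurface $Y_1^2+\dots+Y_m^2=g$.
By lifting the ordering of $R$ at this point, we obtain that $h(\sqrt g\,u_j)^2\leq Nf$.
Since
$$c_\alpha\sqrt g^{\,|\alpha|}=\sum_j\lambda_{\alpha j}\,h(\sqrt g\,u_j)\,,$$
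it follows that $c_\alpha^2g^{|\alpha|}\leq N'f$ for some $N'\in\nat$ which does not depend on $R$.

Let now $\alpha\in I$ with $|\alpha|\geq 1$.
As $a_i^2\leq g$ at all orderings, the elements $c_\alpha a_1^{|\alpha|-1}a_i$ for $1\leq i\leq s$ lie in $L_B(f)$.
Since $s>m\geq\dim_kL_B(f)$, they are linearly dependent, whereby $c_\alpha=0$.
Hence $h\in B\cap L_{B'}(f)=L_B(f)$.
\end{proof}

To control lengths in the field of fractions we use \cite[Theorem~4.1]{KM03}.
It states that, if $\varphi$ and $\psi$ are anisotropic quadratic forms over a field $F$ of characteristic different from $2$ and $\varphi$ becomes isotropic over the function field $F(\psi)$, then
$$\dim\psi-i_1(\psi)\leq\dim\varphi-i_1(\varphi)\,.$$
Here $i_1(\psi)\geq 1$ denotes the Witt index of $\psi$ over $F(\psi)$.

\begin{lem}\label{L:KM}
Let $F$ be a real field, let $r\geq n\geq 2$, and let $f,g\in F^\times$ be sums of squares such that $f$ has length $n$.
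Then $f$ has length $n$ in every purely transcendental extension of $F(\psi)$, where $\psi=Y_1^2+\dots+Y_r^2-gY_0^2$.
\end{lem}

\begin{proof}
The form $\varphi=Y_1^2+\dots+Y_{n-1}^2-fY_0^2$ is anisotropic, and we have to show that it stays so.
Purely transcendental extensions preserve anisotropy.
So it suffices to consider $F(\psi)$, and we may assume that $\psi$ is anisotropic.
If $n=2$, then we use that $F$ is algebraically closed in $F(\psi)$.
Let $n\geq 3$.
The field $F(\psi)$ is real, and $\psi$ has exactly one negative coefficient at each of its orderings.
Hence $i_1(\psi)=1$, and $\dim\psi-i_1(\psi)=r>n-1\geq\dim\varphi-i_1(\varphi)$.
Thus $\varphi$ is anisotropic over $F(\psi)$.
\end{proof}

\begin{thm}\label{T:pairs}
For $n,m\in\{1,2,\dots,\infty\}$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item There exists a euclidean domain $A\supseteq\qq$ with $p(\Frac(A))=n$ and $p(A)=m$.
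\item There exists a principal ideal domain $A$ with $p(\Frac(A))=n$ and $p(A)=m$.
\item Either $n=m=1$ or $2\leq n\leq m$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(i\Rightarrow ii)$ is trivial.

$(ii\Rightarrow iii)$
We have $n\leq m$.
Since $A$ is integrally closed, an element of $A$ which is a square in $\Frac(A)$ is a square in $A$.
Hence $n=1$ implies that $m=1$.

$(iii\Rightarrow i)$
For $m=1$ we take $\rr[\![X]\!]$, and for $m=2$ we take $\rr[X]$.
Let now $m\geq 3$.
We set $r=m$ if $m<\infty$, $r=n$ if $n<m=\infty$, and $r=1$ if $n=\infty$.
Starting from $B_0=k[X_1,\dots,X_r]$, we construct a sequence of admissible extensions $B_0\subseteq B_1\subseteq\dots$ by carrying out the following tasks.
\begin{enumerate}[$(1)$]
\item For each $s\geq 1$: adjoin $s$ variables in consecutive steps.
\item If $n<\infty$, for each sum of squares $g$ in some $\Frac(B_i)$: if $g$ has length greater than $n$ in the field of fractions of the current ring, then apply Proposition~\ref{P:field-step}.
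\item If $m<\infty$, for each sum of squares in some $B_i$: if it has length greater than $m$ in the current ring, then write it there as $c^2g$ with $g$ as in Proposition~\ref{P:ring-step}, and apply that proposition with $d=1$.
\end{enumerate}
All rings involved are countable, so we can order the tasks in such a way that each of them is carried out at some stage.
We set $B=\bigcup_iB_i$ and $F=\Frac(B)$.
By construction $p(F)\leq n$ and $p(B)\leq m$.
In view of Proposition~\ref{P:chain}, it remains to prove the reverse inequalities.

By \cite[Theorem~2]{Cas64}, the sum of the squares of $s$ of the variables has length $s$ in a rational function field over $k$.
If $n=\infty$, then $F$ is such a field in infinitely many variables, so $p(F)=\infty$.
If $n<\infty$, then Lemma~\ref{L:KM} shows that $X_1^2+\dots+X_n^2$ has length $n$ in every $\Frac(B_i)$, because $m\geq n$.
Hence $p(F)=n$.

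Assume that $m<\infty$ and set $f=X_1^2+\dots+X_m^2$.
A polynomial $h\in L_{B_0}(f)$ satisfies $h^2\leq Nf$ on $k^m$ for some $N$, so it is a linear form.
Thus $\dim_kL_{B_0}(f)=m$.
The element $g$ in $(3)$ has length greater than $m$, since $c^2g$ has.
By Lemmas~\ref{L:graded} and~\ref{L:sphere} and induction, we obtain that $L_{B_i}(f)=L_{B_0}(f)$ for all $i$.
As a quadratic form of rank $m$ is not a sum of fewer than $m$ squares of linear forms, $f$ has length $m$ in $B$.

Assume finally that $m=\infty$.
Given $s\geq 1$, there exists $i$ such that $B_{i+s}=B_i[t_1,\dots,t_s]$ with variables $t_1,\dots,t_s$.
Since $\Frac(B_i)$ is real, any representation of $f=t_1^2+\dots+t_s^2$ as a sum of squares in $B_{i+s}$ consists of linear forms in $t_1,\dots,t_s$.
Hence $f$ has length $s$ in $B_{i+s}$, and by Lemma~\ref{L:graded} also in $B$.
Therefore $p(B)=\infty$.
\end{proof}

\section{Towers of diagonal equations}

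Let $\bar\qq$ be the field of algebraic numbers.
In this section we show that shortening sums of powers for one exponent has no effect on the other exponents.

A \emph{tower} consists of a sequence of blocks of variables $Y_l=(Y_{l1},\dots,Y_{ln_l})$ for $l=1,2,\dots$, of sizes $n_l\geq 2$, each of which is declared to be either \emph{free} or \emph{bound}.
A bound block $l$ comes with an integer $e_l\geq 2$, called its \emph{exponent}, and with a form $G_l$ of degree $e_l$ over $\bar\qq$ in the variables of the earlier blocks.
We then set
$$E_l=Y_{l1}^{e_l}+\dots+Y_{ln_l}^{e_l}-G_l\,.$$
The \emph{ring of the tower} is the quotient of the polynomial ring over $\bar\qq$ in all these variables by the ideal generated by the forms $E_l$.

\begin{prop}\label{P:key}
Consider a tower with ring $R$ and a free block $a$ of size $r$.
Let $e\geq 2$ be such that every bound block of exponent $e$ has size at least $r$.
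Then $f=Y_{a1}^e+\dots+Y_{ar}^e$ is not a sum of fewer than $r$ $e$-th powers of linear forms in $R$.
\end{prop}

\begin{proof}
We may assume that the tower is finite, with $\nu$ variables in total.
Suppose that we have a polynomial identity
$$f=h_1^e+\dots+h_s^e+\sum_lq_lE_l$$
with linear forms $h_1,\dots,h_s$.
We may take $q_l$ to be a form of degree $e-e_l$, so that $q_l=0$ if $e_l>e$ and $q_l\in\bar\qq$ if $e_l=e$.
Let $M$ be the set of bound blocks $l$ with $e_l<e$.
Let $u$ be the largest index among $a$ and the bound blocks $l$ with $e_l=e$ and $q_l\neq 0$.
Then $u\notin M$ and $n_u\geq r$.
Moving the terms with $e_l=e$ to the left, we obtain that
\begin{equation}\label{eq:identity}
c\,(Y_{u1}^e+\dots+Y_{un_u}^e)+H=h_1^e+\dots+h_s^e+\sum_{l\in M}q_lE_l\,,
\end{equation}
where $c\in\bar\qq^\times$ and $H$ involves only blocks before $u$.
We will show that $s\geq n_u$.

Let $Z\subseteq\bar\qq^{\,\nu}$ be the common zero set of $h_1,\dots,h_s$ and the $E_l$ with $l\in M$.
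It contains the origin, whereby
\begin{equation}\label{eq:lower}
\dim Z\geq\nu-|M|-s\,.
\end{equation}
We set $M'=\{l\in M\mid l>u\}$, introduce a new variable $\Lambda_l$ for each $l\in M'$, and define
$$\Psi=c\,(Y_{u1}^e+\dots+Y_{un_u}^e)-\sum_{l\in M'}\Lambda_lE_l\,.$$
Let $J\subseteq\bar\qq[Y,\Lambda]$ be the ideal generated by the $E_l$ with $l\in M$ and the derivatives $\partial\Psi/\partial Y_{li}$ with $l\in M'\cup\{u\}$ and $1\leq i\leq n_l$.
The variables of the blocks in $M'\cup\{u\}$ occur neither in $H$ nor in any $E_l$ with $l\in M\setminus M'$.
Differentiating \eqref{eq:identity} with respect to these variables, we therefore see that $J$ vanishes at the point $(y,(q_l(y))_{l\in M'})$ for every $y\in Z$.
Hence the zero set $V(J)$ has dimension at least $\dim Z$.

We now give $Y_{li}$ the weight $l$ and $\Lambda_l$ the weight $-le_l$.
Let $J_0$ be the ideal generated by the parts of highest weight of the elements of $J$.
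The ideal $J$ is homogeneous for the grading in which $Y_{li}$ has degree $1$ and $\Lambda_l$ has degree $e-e_l$.
All these degrees are positive, so the graded pieces of $\bar\qq[Y,\Lambda]$ are finite-dimensional.
In each of them, passing from a subspace to its parts of highest weight preserves the dimension.
Thus $J$ and $J_0$ have the same Hilbert function, whereby $\dim V(J)=\dim V(J_0)$.

Every monomial of $G_l$ has weight less than $le_l$.
Hence the monomials of $\Lambda_lG_l$ have negative weight, while $\Lambda_lY_{li}^{e_l}$ has weight $0$ and $Y_{ui}^e$ has positive weight.
Differentiation with respect to $Y_{li}$ lowers all weights by $l$.
It follows that $J_0$ contains the polynomials
$$Y_{l1}^{e_l}+\dots+Y_{ln_l}^{e_l}\quad(l\in M)\,,\qquad\Lambda_lY_{li}^{e_l-1}\quad(l\in M')\,,\qquad Y_{ui}^{e-1}\,,$$
for all $i$.
Their common zero set is a product with one factor for each block.
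The factor for $u$ is a point.
The factor for $l\in M\setminus M'$ has dimension $n_l-1$.
For $l\in M'$, the factor is the union of a hypersurface in the space $\Lambda_l=0$ and of the line $Y_l=0$, and it has dimension $n_l-1$ as well, because $n_l\geq 2$.
Any other factor has dimension $n_l$.
We conclude that
$$\dim Z\leq\dim V(J_0)\leq\nu-|M|-n_u\,.$$
Together with \eqref{eq:lower}, this yields that $s\geq n_u\geq r$.
\end{proof}

For a $\bar\qq$-subspace $V$ of a field extension of $\bar\qq$ and $d\geq 1$, we denote by $p_{2d}(V)$ the least $m\in\{1,2,\dots,\infty\}$ such that every sum of $2d$-th powers of elements of $V$ is a sum of at most $m$ such powers.

\begin{cor}\label{C:subspace}
Let $(m_d)_{d\geq 1}$ be a sequence in $\{2,3,\dots,\infty\}$.
There exist an algebraically closed field $\Omega\supseteq\bar\qq$ and a $\bar\qq$-subspace $V\subseteq\Omega$ such that $p_{2d}(V)=m_d$ for all $d\geq 1$.
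\end{cor}

\begin{proof}
We build an infinite tower by carrying out the following countably many tasks.
For each $r\geq 2$, we add a free block of size $r$.
For each $d$ with $m_d<\infty$ and each sum $G$ of $2d$-th powers of linear forms which is nonzero in the ring of some finite stage, we add at a later stage a bound block $l$ with $n_l=m_d$, $e_l=2d$ and $G_l=G$.

If $D$ is a domain of characteristic $0$ and $G\in D\setminus\{0\}$, then for $m\geq 2$ the polynomial $Y_1^{2d}+\dots+Y_m^{2d}-G$ is monic in $Y_1$ and irreducible over $\Frac(D)$, so it defines a domain containing $D$.
Hence the ring $R$ of our tower is a domain.
Let $\Omega$ be an algebraic closure of $\Frac(R)$ and let $V\subseteq R$ be the space of linear forms.
By construction $p_{2d}(V)\leq m_d$.
Applying Proposition~\ref{P:key} with $e=2d$ to the free blocks of size at most $m_d$, we obtain that $p_{2d}(V)\geq m_d$.
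\end{proof}

\section{Higher Pythagoras numbers}

We first turn the subspace from Corollary~\ref{C:subspace} into a ring.
We then show that the Pythagoras numbers of any $\qq$-algebra can be transferred to a euclidean domain, provided that they are not too small.

\begin{thm}\label{T:local}
Let $(m_d)_{d\geq 1}$ be a sequence in $\{2,3,\dots,\infty\}$.
There exists a local domain $T\supseteq\qq$ such that $p_{2d}(T)=m_d$ for all $d\geq 1$.
\end{thm}

\begin{proof}
We choose $V\subseteq\Omega$ as in Corollary~\ref{C:subspace}, denote by $k$ the field of real algebraic numbers, and set
$$T=k+Vt+t^2\,\Omega[\![t]\!]\,.$$
This is a subring of $\Omega[\![t]\!]$.
It is local, as it contains the inverse of each of its elements with nonzero constant term.
We fix $d\geq 1$ and set $e=2d$ and $m=m_d$.

Let $f$ be a sum of $e$-th powers of elements of $V$.
Then $ft^e$ is a sum of $e$-th powers in $T$.
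If $ft^e=a_1^e+\dots+a_s^e$ with $a_1,\dots,a_s\in T$, then these elements have constant term $0$, because $k$ is real.
Comparing the coefficients of $t^e$ shows that $f$ is a sum of $s$ $e$-th powers of elements of $V$.
Hence $p_e(T)\geq m$.

Assume now that $m<\infty$ and consider $g=a_1^e+\dots+a_s^e$ with $a_1,\dots,a_s\in T$.
If some $a_i$ has a nonzero constant term, then the constant term of $g$ is positive, and the binomial series shows that $g$ is an $e$-th power in $T$.
Otherwise $g=t^eg'$, where the constant term of $g'\in\Omega[\![t]\!]$ is a sum of $e$-th powers of elements of $V$.
We write this constant term as $y_1^e+\dots+y_m^e$ with $y_1,\dots,y_m\in V$ and $y_1\neq 0$.
This is possible even if it is zero, because $m\geq 2$ and $-1$ is an $e$-th power in $\bar\qq$.
Then $g'-y_2^e-\dots-y_m^e=z^e$ for some $z\in y_1+t\,\Omega[\![t]\!]$.
Hence $tz\in T$ and $g=(tz)^e+(ty_2)^e+\dots+(ty_m)^e$.
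This shows that $p_e(T)\leq m$.
\end{proof}

\begin{thm}\label{T:transfer}
Let $T$ be a $\qq$-algebra such that $p_2(T)\geq 3$ and $p_{2d}(T)\geq 4$ for all $d\geq 2$.
Then there exists a countable euclidean domain $A\supseteq\qq$ with $p(\Frac(A))\leq 3$ such that
$$p_{2d}(A)=p_{2d}(T)\quad\mbox{ for all }d\geq 1\,.$$
\end{thm}

\begin{proof}
We set $m_d=p_{2d}(T)$ for $d\geq 1$.
We choose a countably infinite subset $S\subseteq T$ such that, for every $d$, the $2d$-lengths in $T$ of the sums of $2d$-th powers of elements of $S$ have supremum $m_d$.
Starting from $B_0=\qq$, we construct admissible extensions $B_0\subseteq B_1\subseteq\dots$ of models over $\qq$, together with compatible homomorphisms $\phi:B_i\to T$.
As before, we order the following tasks so that each is carried out at some stage.
\begin{enumerate}[$(1)$]
\item For each $x\in S$: adjoin a variable $t$ and set $\phi(t)=x$.
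\item For each sum of squares in some $\Frac(B_i)$: if it has length greater than $3$ in the field of fractions of the current ring, then apply Proposition~\ref{P:field-step} with $n=3$.
The new relation is homogeneous, so $\phi$ extends by sending the new variables to $0$.
\item For each $d$ with $m_d<\infty$ and each nonzero sum of $2d$-th powers in some $B_i$: write it in the current ring as $c^{2d}g$ with $g$ as in Proposition~\ref{P:ring-step}, and apply that proposition with $m=m_d$.
As $\phi(g)$ is a sum of $2d$-th powers in $T$, we have $\phi(g)=y_1^{2d}+\dots+y_m^{2d}$ for certain $y_1,\dots,y_m\in T$.
So $\phi$ extends by sending $Y_j$ to $y_j$.
\end{enumerate}
We set $B=\bigcup_iB_i$.
By $(2)$ and $(3)$, we have $p(\Frac(B))\leq 3$ and $p_{2d}(B)\leq m_d$.
By $(1)$, every sum of $2d$-th powers of elements of $S$ is the image under $\phi$ of a sum of $2d$-th powers in $B$.
Since a homomorphism does not increase lengths, it follows that $p_{2d}(B)\geq m_d$.
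We conclude by Proposition~\ref{P:chain}.
\end{proof}

\begin{cor}\label{C:sequences}
Let $(m_d)_{d\geq 1}$ be a sequence in $\{3,4,\dots,\infty\}$ with $m_d\geq 4$ for all $d\geq 2$.
Then there exists a countable euclidean domain $A\supseteq\qq$ with $p(\Frac(A))\leq 3$ such that $p_{2d}(A)=m_d$ for all $d\geq 1$.
\end{cor}

\begin{proof}
We apply Theorem~\ref{T:transfer} to the ring given by Theorem~\ref{T:local}.
\end{proof}

\begin{ex}
Let $D$ be any set of positive integers.
By Corollary~\ref{C:sequences}, there is a euclidean domain $A$ with $p_{2d}(A)=4$ for $d\in D$ and $p_{2d}(A)=\infty$ for $d\notin D$, and such that $F=\Frac(A)$ satisfies $p(F)\leq 3$.
The field $F$ is real by construction, so $p_{2d}(F)$ is finite for every $d$, by \cite{Bec82}.
Hence the analogue of Question~\ref{Q1} has a negative answer for every even exponent, and the exponents for which it fails in a given ring can be chosen freely.
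\end{ex}

The lower bounds on $m_d$ in Corollary~\ref{C:sequences} are needed to keep unique factorisation in Proposition~\ref{P:ring-step}.
We do not know whether they can be removed.

\begin{qu}
Is every sequence in $\{2,3,\dots,\infty\}$ equal to $(p_{2d}(A))_{d\geq 1}$ for some principal ideal domain $A$?
\end{qu}

\end{document}
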